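# Nori's base change conjecture fails for every curve of genus at least two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every smooth projective curve of genus at least two in characteristic $p>0$ carries a non-constant family of stable bundles trivialized by a power of Frobenius. Consequently, the fundamental group scheme of a smooth projective curve commutes with a non-trivial extension of algebraically closed fields if and only if the genus is at most one. The same holds for the local fundamental group scheme.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Unless stated otherwise, curves are smooth, projective and geometrically connected. Let $\pi(X)$ be Nori's fundamental group scheme; we suppress base points. Let $\pi^{\rm loc}(X)$ be its quotient corresponding to the bundles trivialized by a power of the absolute Frobenius $F_X$. For an algebraically closed extension $K/k$ there are canonical homomorphisms
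$$h_{X,K}:\pi(X_K)\to\pi(X)_K,\qquad h^{\rm loc}_{X,K}:\pi^{\rm loc}(X_K)\to\pi^{\rm loc}(X)_K .$$
Nori [N1, p. 89] conjectured that $h_{X,K}$ is an isomorphism.

**Previous results.**

- Mehta and Subramanian [MS1] disproved the conjecture for cuspidal curves. In [MS1, MS2] they related base change to stable Frobenius-trivial bundles.
- Pauly [P] gave the first smooth counterexamples. They are ordinary curves of genus 2 in characteristic 2 lying on an explicit hypersurface in moduli.
- Stäbler [S] gave smooth counterexamples in every characteristic. They are certain Fermat curves for $p=2$, and étale covers of certain explicit plane curves for every $p$. All are non-ordinary.

Both smooth constructions use rank two bundles on special curves. These are the counterexamples recorded in the recent paper of Li and Tian [LT]. To my knowledge, the question was open for the generic curve of any genus $g\ge2$, in any characteristic.

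**New results.** We settle the question for all smooth projective curves.

**Theorem 1.** *Let $X$ be any curve of genus $g\geq 2$ over $k$. There are integers $r,n$ such that $X$ carries infinitely many pairwise non-isomorphic stable bundles $E$ with $F_X^{n*}E\cong\mathcal O_X^{\oplus r}$. One can take $r=p$ if $p$ is odd, $r\in\{2,4\}$ if $p=2$, and $n$ depending only on $g$ and $p$.*

*If the $p$-rank of $X$ is at most $g-2$, one can take $(r,n)=(p,2)$. If the $a$-number is at least $2$, one can take $(r,n)=(p,1)$.*

**Theorem 2.** *Let $X$ be a curve of genus $g$ over $k$, and let $K\supsetneq k$ be algebraically closed. The following are equivalent:*

1. *$h_{X,K}$ is an isomorphism;*
2. *$h^{\rm loc}_{X,K}$ is an isomorphism;*
3. *$g\le1$.*

**Corollary 3.** *If a normal projective variety $Y$ maps onto a curve of genus at least two, then neither $h_{Y,K}$ nor $h^{\rm loc}_{Y,K}$ is an isomorphism, for any algebraically closed $K\supsetneq k$.*

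**Method.** For $p$-rank at most $g-2$ we lift abelian torsors to Heisenberg group schemes (§3). The remaining curves, including all ordinary ones, are harder. We show that a single suitable connection of $\mathfrak{sl}_2$ type with zero $p$-curvature produces infinitely many stable bundles, by means of baby Verma modules (§4). To find such a connection, we start from a degenerate one on Raynaud's theta divisor of a hyperelliptic curve (§5). We deform it (§7) and then specialize it to the given curve (§6). The deformation argument is a Kuranishi-type reduction. The specialization argument uses the principle, familiar from very stable bundles, that a failure of properness produces a nilpotent Higgs field.

## 2. Theorem 1 implies Theorem 2 and Corollary 3

We have $\pi(\mathbb P^1)=1$, and $\pi(X)=\varprojlim X[m]$ for an elliptic curve [N2]. These group schemes and their maximal local quotients commute with base change.

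For $g\ge2$ we follow [MS1, Proposition 3.1]. Consider a scheme of finite type carrying a family of stable bundles that contains all those of rank $r$ and degree zero. The locus where $F_X^{n*}E$ is trivial is locally closed, since the condition says that $F_X^{n*}E$ is semistable with $h^0\geq r$. By Theorem 1 this locus has infinite image in the moduli space. It therefore contains an irreducible one-dimensional subvariety with non-constant moduli map. A $K$-point over the generic point of that subvariety gives a stable bundle $E$ on $X_K$ that is trivialized by $F_{X_K}^n$ and is not defined over $k$.

This $E$ is a simple representation of $\pi(X_K)$ and of $\pi^{\rm loc}(X_K)$. On the other hand, every simple representation of $\pi(X)_K$ or $\pi^{\rm loc}(X)_K$ is defined over $k$. Indeed, it is a simple module over $\Lambda\otimes_kK$ for some finite-dimensional $k$-algebra $\Lambda$, and $k$ is algebraically closed. This proves Theorem 2.

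For Corollary 3, Stein factorization gives $f:Y\to X$ with $f_*\mathcal O_Y=\mathcal O_X$ and $X$ of genus at least two. A finite pointed torsor defines a surjection from $\pi$ exactly when its global functions are constant [N1, II, Proposition 3]. Hence $\pi(Y_K)\to\pi(X_K)$ is surjective, and $f_K^*E$ is a simple representation. It is Frobenius-trivial. It is not defined over $k$, because $f_{K*}f_K^*E=E$. We conclude as before. ∎

From now on $g\ge2$, and $J$ denotes the Jacobian of $X$.

## 3. Curves of $p$-rank at most $g-2$

Let the $p$-rank be $g-d$ with $d\ge2$, and put $\pi=\pi(X)$. For a finite commutative group scheme $G$ with Cartier dual $G^D$, one has $\operatorname{Hom}(\pi,G)=\operatorname{Hom}(G^D,J)$, and surjections correspond to embeddings. Thus $\pi$ surjects onto $J[p]^D\cong J[p]$. It surjects onto $\alpha_p\times\alpha_p$ if the $a$-number is at least two.

**Step 1: an abelian quotient.** We construct $Q\in\{\alpha_p,\alpha_{p^2}\}$ and a quotient $G$ of $\pi$ with $G\subset Q\times Q^D$, such that:

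- $G$ surjects onto $Q^D$;
- $G$ contains $G^\flat=\alpha_p\times\alpha_p^\perp$ with index $p$, where $\alpha_p^\perp\subset Q^D$ is the annihilator of $\alpha_p\subset Q$.

If $\pi$ surjects onto $\alpha_p\times\alpha_p$, take $Q=\alpha_p$ and $G=Q\times Q^D$.

Suppose it does not. On the local-local factor of $J[p]$, the cokernels of Verschiebung and Frobenius both have order $p^d$. The first cokernel and the dual of the second are infinitesimal and killed by Verschiebung, so they are products of groups $\alpha_{p^m}$. By our assumption each product has only one factor. Since $d\geq2$, $\pi$ surjects onto both $Q=\alpha_{p^2}$ and $Q^D$.

Let $G$ be the image of $\pi$ in $Q\times Q^D$. By Goursat's lemma, $G$ is the fibre product of $Q$ and $Q^D$ over a common quotient. That quotient is non-trivial by our assumption. It does not have order $p^2$, because $Q\not\cong Q^D$. So it has order $p$. Each of $Q$ and $Q^D$ has a unique subgroup of order $p$, and the required properties follow.

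**Step 2: lifting.** For $\lambda\in k$ consider the bicharacter
$$\beta_\lambda:G\times G\to\mu_p,\qquad \beta_\lambda\big((s,t),(s',t')\big)=\langle\lambda s,t'\rangle .$$
As a 2-cocycle, it defines a central extension $G_\lambda$ of $G$ by $\mu_p$, with underlying scheme $\mu_p\times G$. The obstruction to lifting $\pi\to G$ to $G_\lambda$ lies in $H^2_{\rm fppf}(X,\mu_p)$. This group is $\operatorname{Pic}(X)/p=\mathbb Z/p$, because $\operatorname{Br}(X)=0$. The obstruction is additive under Baer sum, hence additive in $\lambda$. So a lift $\pi\to G_\lambda$ exists for infinitely many $\lambda\neq0$.

**Step 3: representations.** For such a $\lambda$, let $V_\lambda$ be a simple $G_\lambda$-module on which $\mu_p$ acts with weight one. It is also simple as a $\pi$-module, because $\pi$ surjects onto $G$.

Commutators act on $V_\lambda$ by the scalar pairing $c_\lambda(x,y)=\beta_\lambda(x,y)/\beta_\lambda(y,x)$. For $s\in\alpha_p$ we have
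$$c_\lambda\big((s,0),(s',t')\big)=\langle\lambda s,t'\rangle .$$
Thus $c_\lambda$ is non-trivial and determines $\lambda$. The $\pi$-modules $V_\lambda$ are therefore pairwise non-isomorphic.

Taking determinants of commutators shows that $p$ divides $\dim V_\lambda$. The subgroup $\mu_p\times G^\flat$ of $G_\lambda$ is commutative of index $p$. So $V_\lambda$ embeds in a module induced from a character of this subgroup, and hence $\dim V_\lambda=p$.

The associated bundles are stable, because a degree zero subbundle of an essentially finite bundle on a curve comes from a subrepresentation. Finally, $G_\lambda$ has height one if $Q=\alpha_p$ and height two otherwise. So the bundles are trivialized by $F_X$ or $F_X^2$ respectively. This proves Theorem 1 for these curves. ∎

## 4. From one connection to infinitely many bundles

### 4.1. Notation

A *pair* $(X,N)$ over a base consists of a family $X$ of curves of genus $g$ and a line bundle $N$ of relative degree zero on the Frobenius twist $X'$. Write $F:X\to X'$ for the relative Frobenius, $\omega,\omega'$ for the canonical bundles, $J'$ for the Jacobian of $X'$, and
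$$L=F^*N .$$
We write tensor products of line bundles by juxtaposition.

Frobenius pull-backs carry a canonical connection $\nabla$. This applies to $L^i$ and to $\omega^pL^i=F^*(\omega'N^i)$. By Cartier's theorem [K, Theorem 5.1], $F^*$ is an equivalence between bundles on $X'$ and bundles on $X$ with a connection of zero $p$-curvature.

The bundle $B$ of locally exact forms and the Cartier operator $C$ fit into exact sequences
$$0\to\mathcal O_{X'}\to F_*\mathcal O_X\xrightarrow{d}B\to0,\qquad 0\to B\to F_*\omega\xrightarrow{C}\omega'\to0. \tag{1}$$
Put
$$\delta=-F^*\circ C:\ H^0(\omega L^i)\longrightarrow H^0(\omega^pL^i).$$
In a local coordinate $z$ and a horizontal frame of $L$, the map $\delta$ is $\partial^{p-1}$, where $\partial=d/dz$. Over a field, its kernel is $H^0(B\otimes N^i)$, and its image lies in the space $F^*H^0(\omega'N^i)$ of horizontal sections. Comparing dimensions gives:

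**(D)** If $i=0$ or $L^i$ is non-trivial, then $\operatorname{im}\delta$ has codimension $h^0(B\otimes N^i)$ in the space of horizontal sections.

### 4.2. A family of restricted Lie algebras

Put $\nu=1$ if $p$ is odd and $\nu=2$ if $p=2$. For a scalar $u$, let $\mathfrak g_u$ have basis $e_i$, $|i|\le\nu$, with
$$[e_0,e_i]=ie_i,\qquad [e_{-1},e_1]=ue_0,\qquad e_0^{[p]}=e_0,\qquad e_{\pm\nu}^{[p]}=0 .$$
If $p=2$, we add the relations
$$e_{\pm1}^{[2]}=e_{\pm2},\qquad[e_{\pm1},e_{\pm2}]=0,\qquad[e_{\mp1},e_{\pm2}]=ue_{\pm1},\qquad[e_{-2},e_2]=u^2e_0 .$$

We check that this defines a restricted Lie algebra by realizing it with matrices. Let $r=p\nu$ and $\gamma_i=u\binom i2+\lambda i$, so that $\gamma_0=\gamma_r=0$. On a free module with basis $v_0,\dots,v_{r-1}$, with the convention $v_{-1}=v_r=0$, define
$$T_0v_i=iv_i,\qquad T_+v_i=v_{i+1},\qquad T_-v_i=\gamma_iv_{i-1}.$$
Up to normalization these are the operators of a baby Verma module. They satisfy
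$$[T_0,T_\pm]=\pm T_\pm,\qquad[T_-,T_+]=uT_0+\lambda,\qquad T_0^p=T_0,\qquad T_\pm^r=0 .$$
Set $\rho_\lambda(e_0)=T_0$ and $\rho_\lambda(e_{\pm i})=T_\pm^i$ for $0<i\le\nu$. These matrices satisfy the relations of $\mathfrak g_u$ modulo scalars; for $p=2$, use $\operatorname{ad}(T^2)=(\operatorname{ad}T)^2$. When $u$ and $\lambda$ are indeterminates, they are linearly independent modulo scalars.

Hence $\mathfrak g_u$ is a restricted Lie algebra over $\mathbb F_p[u]$. For all values of $u$ and $\lambda$, the map $\rho_\lambda$ induces a restricted homomorphism $\mathfrak g_u\to\mathfrak{gl}_r/\text{scalars}$. If $p=2$ and $u=0$, then $\gamma_2=0$, and the same formulas also give such a homomorphism with $r=2$.

For odd $p$ we will need the identity
$$M^{[p]}=(a^2-2ubc)^{(p-1)/2}M\qquad\text{for }M=ae_0+be_1+ce_{-1}. \tag{2}$$
It suffices to check this for $u\ne0$. In that case $M\mapsto\begin{pmatrix}a/2&b\\-uc/2&-a/2\end{pmatrix}$ identifies $\mathfrak g_u$ with $\mathfrak{sl}_2$, and (2) follows from Cayley–Hamilton.

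### 4.3. Data

Let $(X,N)$ be a pair over a ring $R$, let $u\in R$, and let
$$A=\sum_{|i|\le\nu}a_ie_i,\qquad a_i\in H^0(\omega L^i).$$
Define the $p$-curvature of $A$ locally as $\psi(A)=(\partial+A)^{[p]}$. This is computed in the restricted Lie algebra $R\partial\ltimes(\mathcal O_X\otimes\mathfrak g_u)$, where $\partial^{[p]}=0$. The local expressions glue to
$$\psi(A)=\sum\psi_ie_i,\qquad\psi_i\in H^0(\omega^pL^i).$$
Indeed, this may be checked with $u,\lambda$ indeterminates. Then $\rho_\lambda$ identifies $\psi(A)$ with the usual $p$-curvature, modulo scalars, of the connection $\nabla+\rho_\lambda(A)$ on $\bigoplus_{i=0}^{r-1}L^iv_i$.

An element commutes with its $p$-th power. This gives the Bianchi identity
$$\nabla\psi(A)+[A,\psi(A)]=0. \tag{3}$$
If $u=0$, the $e_i$ with $i\ne0$ span an abelian restricted ideal. Jacobson's formula then gives
$$\psi_0=a_0^p+\delta a_0\quad(\text{if }u=0),\qquad\psi_{\pm1}=\delta a_{\pm1}\quad(\text{if }u=0\text{ and }a_0=0). \tag{4}$$
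For $p=2$ and any $u$, direct expansion gives
$$\psi_0=\delta a_0+a_0^2+ua_1a_{-1}+u^2a_2a_{-2},\qquad\psi_{\pm2}=\delta a_{\pm2}+a_{\pm1}^2. \tag{5}$$

**Definition.** A *datum* on a pair over a field is a choice of $(u,A)$ with $\psi(A)=0$, $a_1\ne0$ and $a_{-1}\neq0$.

**Proposition 4.** *Let $(X,N)$ be a pair over $k$ that carries a datum. Suppose that $N^{p^m}$ is trivial and $L^\nu$ is non-trivial. Then $X$ has infinitely many non-isomorphic stable bundles of rank $r$ trivialized by $F_X^{m+1}$. Here $r=4$ if $p=2$ and $u\neq0$, and $r=p$ otherwise.*

*Proof.* The order of $L$ is a power of $p$ that does not divide $\nu$, so it is at least $r$. Thus the summands of $W=\bigoplus_{i=0}^{r-1}L^i$ are pairwise non-isomorphic.

For $\lambda\in k$, the connection $\nabla+\rho_\lambda(A)$ on $W$ has scalar $p$-curvature, given by a horizontal section of $\omega^p$. Adding a scalar form $\theta\in H^0(\omega)$ to the connection adds $\theta^p+\delta\theta$ to that section.

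If $(\theta_j)$ is a basis of $H^0(\omega)$, then $(\theta_j^p)$ is a basis of the horizontal sections. In these bases, $\theta\mapsto\theta^p+\delta\theta$ has the form $(c_j)\mapsto(c_j^p+\text{linear terms})$. This is a finite morphism $\mathbb A^g\to\mathbb A^g$, so it is surjective. We can therefore choose $\theta_\lambda$ such that
$$\nabla_\lambda=\nabla+\rho_\lambda(A)+\theta_\lambda$$
has zero $p$-curvature. By Cartier's theorem, $(W,\nabla_\lambda)=F^*E_\lambda$ for a degree zero bundle $E_\lambda$ on $X'$.

Discard the finitely many $\lambda$ for which $\gamma_i=0$ for some $0<i<r$. (When $r=4$, these numbers are $\lambda$, $u$ and $u+\lambda$.) The components of $\nabla_\lambda$ between the adjacent summands $L^{i-1}$ and $L^i$ are $a_1$ and $\gamma_ia_{-1}$, and both are non-zero.

Let $E_1\subset E_\lambda$ be a non-zero subbundle of degree at least zero. Since $W$ is a sum of distinct line bundles of degree zero, $F^*E_1$ is the sum of some of the $L^i$. It is preserved by $\nabla_\lambda$, so it equals $W$. Thus $E_\lambda$ is stable.

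An isomorphism $E_\lambda\cong E_\mu$ gives an automorphism of $W$ carrying $\nabla_\lambda$ to $\nabla_\mu$. Automorphisms of $W$ are constant diagonal matrices. They preserve the product of the two components between $L^0$ and $L^1$, which is $\lambda a_1a_{-1}$. Hence $\lambda=\mu$.

Finally, transport $E_\lambda$ to $X$ by the isomorphism of schemes $X'\to X$. The resulting stable bundles pull back to $W$ under $F_X$, and $F_X^{m*}W$ is trivial. ∎

## 5. Admissible line bundles

Let $\Theta=\{N\in J':H^0(B\otimes N)\neq0\}$. We use the following facts.

- By Raynaud [R, Théorème 4.1.1], $\Theta$ is the support of an effective divisor. In a family of curves it is the support of a relative effective Cartier divisor [ST, Theorem 1.1].
- We have $h^0(B\otimes N)=h^0(B\otimes N^{-1})$, because $B\cong B^\vee\otimes\omega'$ [R, §4].
- By (1), $h^0(B)$ is the $a$-number. It is $0$ for ordinary curves and $1$ for curves of $p$-rank $g-1$. Also by (1), every non-trivial $N$ with $F^*N$ trivial lies on $\Theta$.
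- If $p=2$, then $B$ is a line bundle of degree $g-1$. So $\Theta$ is a translate of the classical theta divisor $W_{g-1}$. It is irreducible, and $h^0(B\otimes N)=1$ at its general point.

Define
$$\Sigma=\{\mathcal O(D-Z):\ Z\in|\omega|,\ \ 0\le D\le2Z,\ \ \deg D=2g-2\}\subset J .$$
The pairs $(Z,D)$ form a projective scheme that is finite over $|\omega|=\mathbb P^{g-1}$. Hence $\Sigma$ is closed, also in families, and has dimension at most $g-1$. It contains the origin. Taking divisors of sections shows:

**(S)** Let $M\in J$. If $a^2=bc$ for non-zero sections $a\in H^0(\omega)$, $b\in H^0(\omega M)$ and $c\in H^0(\omega M^{-1})$, then $M\in\Sigma$.

Suppose $X$ is hyperelliptic, with involution $\iota$ and a Weierstrass point $w$. Put $j(x)=\mathcal O(x-w)$. Canonical divisors have the form $\sum_{i=1}^{g-1}(x_i+\iota x_i)$, and $j(\iota x)=-j(x)$. Therefore
$$\Sigma\subset\bigcup_{\mathbf n\in\{0,\pm1,\pm2\}^{g-1}}\sigma_{\mathbf n}(X^{g-1}),\qquad\sigma_{\mathbf n}(x_1,\dots,x_{g-1})=\sum n_i\,j(x_i). \tag{6}$$

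Let $\phi:J'\to J$ be the isogeny $N\mapsto L^\nu$.

**Definition.** A line bundle $N\in J'$, or the pair $(X,N)$, is *admissible* if $\phi(N)\notin\Sigma$ and, when $p=2$, also $N^2\notin\Theta$.

Admissibility is open in families and is preserved by field extension. It implies that $L^i$ is non-trivial for $0<|i|\le\nu$. So for a pair over a local ring with admissible closed fibre, the modules $H^0(\omega^mL^i)$ with $m\ge1$ and $|i|\le\nu$ are finite free, and their formation commutes with base change.

**Lemma 5.** *If $X$ has $p$-rank at least $g-1$, there is an admissible $N$ of $p$-power order.*

*Proof.* The group $J'[p^\infty](k)$ is divisible, of corank at least $g-1$. Its closure is therefore an abelian subvariety $P'$ of dimension at least $g-1$. If the lemma fails, then either $P=\phi(P')$ is contained in $\Sigma$, or $p=2$ and $P'=2P'\subset\Theta$.

In the second case $P'=\Theta$. This is impossible, because the differences of points of $W_{g-1}$ generate $J'$. So suppose that $P\subset\Sigma$. Then $\dim P=g-1$.

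If $X$ is hyperelliptic, (6) gives $P=\sigma_{\mathbf n}(X^{g-1})$ with all $n_i\ne0$. Then $P$ contains $n_1j(X)$, which generates $J$. This is a contradiction.

If $X$ is not hyperelliptic, let $Z=z_1+\dots+z_{2g-2}$ be the geometric generic canonical divisor. Its points are distinct, by Bertini's theorem. The variety of triples $(x,y,Z_1)$ with $x\ne y$ and $x+y\le Z_1\in|\omega|$ is a $\mathbb P^{g-3}$-bundle over the complement of the diagonal in $X^2$, so it is irreducible. Hence the Galois group of $k(|\omega|)$ acts doubly transitively on the $z_i$, and $(z_1,z_2)$ is a generic point of $X^2$.

Some component of the scheme of pairs $(Z,D)$ maps onto $P$. It has dimension $g-1$, so it dominates $|\omega|$. Consequently the Galois-stable group
$$\Big\{(n_i)\in\mathbb Z^{2g-2}:\ \sum n_i=0,\ \ \mathcal O\big(\textstyle\sum n_iz_i\big)\in P\Big\}$$
is non-zero. By double transitivity, the sum-zero representation over $\mathbb Q$ is irreducible. So $\mathcal O(mz_1-mz_2)\in P$ for some $m>0$. Since $(z_1,z_2)$ is generic, this forces $P=J$, a contradiction. ∎

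**Lemma 6.** *There is an admissible pair $(X_0,N_0)$ of genus $g$ over $k$ with $X_0$ ordinary and $h^0(B\otimes N_0)=1$.*

*Proof.* We first find an ordinary hyperelliptic curve $X_0$ and a component $\Theta_0$ of $\Theta$ at whose general point $h^0(B\otimes N)=1$.

For $p=2$, take the curve $y^2+y=\sum_{i=0}^g(x-c_i)^{-1}$ with distinct $c_i$. It has genus $g$ and is ordinary by the Deuring–Shafarevich formula. Take $\Theta_0=\Theta$.

For odd $p$, consider the family $y^2=f(x)$ with $f$ monic and separable of degree $2g+1$. Its base is irreducible. Glass and Pries [GP] proved that hyperelliptic curves of genus $g$ and of every $p$-rank between $0$ and $g$ exist. The open subset of the relative theta divisor on which $h^0(B\otimes N)=1$ is therefore non-empty: it contains the origin over any curve of $p$-rank $g-1$. By flatness its image in the base is open, so it meets the non-empty open ordinary locus. This gives $X_0$ and $\Theta_0$.

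We claim that $\phi(\Theta_0)\not\subset\Sigma$. Otherwise (6) gives $\phi(\Theta_0)=\sigma_{\mathbf n}(X_0^{g-1})$ with all $n_i\in\{\pm1,\pm2\}$. Put $\Gamma=(\ker\phi)(k)$. Factor $\phi$ as a purely inseparable isogeny $J'\to J''$, which is a homeomorphism, followed by an étale $\Gamma$-cover $J''\to J$.

The map $j$ is surjective on étale fundamental groups. So the monodromy group of the pull-back of this cover along $\sigma_{\mathbf n}$ contains $n_1\Gamma\supset2\Gamma$. Thus each connected component of the smooth scheme $X_0^{g-1}\times_JJ''$ is irreducible and stable under $2\Gamma$. The images of these components cover $\phi^{-1}\phi(\Theta_0)$, so one of them is $\Theta_0$. Hence $\Theta_0$ is stable under translation by $2\Gamma$.

Moreover, $\Theta_0$ meets $2\Gamma$:

- For odd $p$, we have $2\Gamma=\Gamma$ and $0\in\sigma_{\mathbf n}(X_0^{g-1})=\phi(\Theta_0)$.
- For $p=2$, we have $\Gamma=J'[4](k)$. The non-zero points of $2\Gamma=J'[2](k)$ lie on $\Theta=\Theta_0$.

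It follows that $0\in\Theta$. This contradicts ordinarity and proves the claim.

Finally, for $p=2$, a point $N$ of order two lies on $\Theta$ and satisfies $N^2\notin\Theta$. So a general point of $\Theta$ also satisfies $N^2\notin\Theta$. In every characteristic, a general $N_0\in\Theta_0$ now has the required properties. ∎

## 6. Specialization of data

**Lemma 7.** *Let $V\supset k$ be a valuation ring with algebraically closed fraction field $\Omega$. Let $(X,N)$ be a pair over $V$ with admissible closed fibre, and let $(u,A)$ be a datum over $\Omega$. Then the closed fibre carries a datum. Moreover,*
$$u\,a_1\otimes a_{-1}\in H^0(\omega L)\otimes_VH^0(\omega L^{-1}).$$

*Proof.* Call a section *integral* if it is defined over $V$, and *primitive* if moreover its reduction is non-zero. A bar denotes reduction.

For $\alpha,\beta\in\Omega^\times$, the map that fixes $e_0$ and sends $e_i\mapsto\alpha^ie_i$ and $e_{-i}\mapsto\beta^ie_{-i}$ for $i>0$ is an isomorphism $\mathfrak g_u\to\mathfrak g_{u/(\alpha\beta)}$. This rescaling takes data to data and preserves $u\,a_1\otimes a_{-1}$. It suffices to show that, after rescaling, $u$ and all $a_i$ are integral and $a_{\pm1}$ are primitive.

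*Odd $p$.* Rescale so that $a_{\pm1}$ are primitive. Suppose that $a_0$ or $u$ is not integral. Choose $\varepsilon\ne0$ in the maximal ideal such that $b=\varepsilon a_0$ and $v=\varepsilon^2u$ are integral and do not both reduce to zero. Rescaling by $\alpha=\beta=\varepsilon^{-1}$ and multiplying the equation $\psi=0$ by $\varepsilon^p$, we get
$$(\varepsilon\partial+be_0+a_1e_1+a_{-1}e_{-1})^{[p]}=0,$$
computed with $\mathfrak g_v$. Reducing and using (2) gives $\bar b^2=2\bar v\,\bar a_1\bar a_{-1}$. Both sides are non-zero by the choice of $\varepsilon$. By (S), $\bar L\in\Sigma$, contrary to admissibility.

*The case $p=2$.* By (5), $\delta a_{\pm2}=a_{\pm1}^2\ne0$. Rescale so that $a_{\pm2}$ are primitive. Since $\bar N^{\pm2}\notin\Theta$, the sections $\delta a_{\pm2}$ are primitive. Hence so are $a_{\pm1}$.

Suppose that $a_0$ or $u$ is not integral. Choose $\varepsilon\neq0$ in the maximal ideal such that $b=\varepsilon a_0$ and $v=\varepsilon u$ are integral and do not both reduce to zero. Multiplying $\psi_0=0$ by $\varepsilon^2$ and reducing, we get $\bar b^2=\bar v^2\bar a_2\bar a_{-2}$ from (5). Both sides are non-zero. By (S), $\bar L^2\in\Sigma$, contrary to admissibility. ∎

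## 7. Deformation of data

**Lemma 8.** *Let $(X,N)$ be a pair over $k[[t]]$ whose closed fibre $(X_0,N_0)$ is as in Lemma 6. Then it carries a datum over some field extension of $k((t))$.*

*Proof.* We treat $u$ as a variable and work over $R=k[[t,u]]$, with maximal ideal $\mathfrak m$. We will reduce the system $\psi(A)=0$ to a single equation in $R$.

On $X_0$, fact (D) shows that the image of $\delta$ is the whole space of horizontal sections for $i=0$, and also for $i=\pm2$ when $p=2$. For $i=\pm1$ it is a hyperplane in that space. Below, terms with index $\pm2$ are to be omitted when $p$ is odd.

**Step 1: a solution at $t=u=0$.** Put $a_0^0=0$, and let $a_{\pm1}^0$ generate $H^0(B\otimes N_0^{\pm1})$. If $p=2$, the sections $(a^0_{\pm1})^2$ are horizontal, so we can solve $\delta a^0_{\pm2}=(a^0_{\pm1})^2$. By (4) and (5), $A^0=\sum a_i^0e_i$ satisfies $\psi(A^0)=0$.

**Step 2: solving most of the equations.** For each $i$, choose a free direct summand $P_i\subset H^0(X_R,\omega L^i)$ whose reduction is a complement to $\ker\delta$. Choose an $R$-linear map
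$$q_i:H^0(X_R,\omega^pL^i)\to P_i$$
such that $q_i\delta$ is the identity on $P_i$ modulo $\mathfrak m$.

By (4) and (5), the differential of $\psi$ at $A^0$ modulo $\mathfrak m$ sends $(b_i)$ to $(\delta b_i)$, plus terms linear in $b_0$ in the components $i=\pm1$. Its composite with $(q_i)$, restricted to $\bigoplus P_i$, is therefore triangular and invertible. Fix a lift of $A^0$ to $R$. By Hensel's lemma we can modify it by an element of $\mathfrak m\bigoplus P_i$ to obtain a lift $A$ with
$$q_i\psi_i=0\quad\text{for all }i .$$
Let $I\subset\mathfrak m$ be the ideal generated by the coordinates of $\psi(A)$.

**Step 3: $I$ is principal.** By Nakayama's lemma it suffices to show that $\dim_k\operatorname{Hom}_R(I,k)\le1$. Let $\ell:I\to k$ be $R$-linear. For each finite free module $M$, it induces a map $IM=I\otimes M\to M/\mathfrak mM$, functorially in $M$. Put $\chi_i=\ell(\psi_i)$ and $\chi=\sum\chi_ie_i$. Then $\chi=0$ only if $\ell=0$. Since $q_i\chi_i=0$, we have
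$$\chi_i\in\operatorname{im}\delta\ \Longrightarrow\ \chi_i=0. \tag{7}$$

Applying $\ell$ to (3) gives $\nabla\chi+[A^0,\chi]=0$, with the bracket taken at $u=0$. The $e_0$-component says that $\chi_0$ is horizontal, so $\chi_0=0$ by (7). Now $A^0$ and $\chi$ both take values in the abelian ideal spanned by the $e_i$ with $i\neq0$. Hence every $\chi_i$ is horizontal, and $\chi_{\pm2}=0$ by (7).

We need one more relation, between $\chi_1$ and $\chi_{-1}$. Over $R$, the $e_0$-component of (3) reads
$$\nabla\psi_0+u\,\eta=0,\qquad\eta=a_{-1}\psi_1-a_1\psi_{-1}+u(a_{-2}\psi_2-a_2\psi_{-2}).$$
The map $\nabla:H^0(\omega^p)\to H^0(\omega^{p+1})$ is defined over $k[[t]]$, and its kernel has dimension $g$ on both fibres. So its cokernel is free over $k[[t]]$, and likewise over $R$. The element $u\eta$ vanishes in this cokernel, hence so does $\eta$. Applying $\ell$ gives
$$a^0_{-1}\chi_1-a^0_1\chi_{-1}\in\nabla H^0(X_0,\omega^p). \tag{8}$$

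Suppose that $\chi_{-1}=0$. We show that $\chi_1=0$. Put $L_0=F^*N_0$, and write $\chi_1=F^*s$ with $s\in H^0(\omega'N_0)$. Let $\xi\in H^1(N_0^{-1})$ be the image of $a_{-1}^0$ under the boundary map of
$$0\to N_0^{-1}\to F_*L_0^{-1}\to B\otimes N_0^{-1}\to0 .$$
It is non-zero, because $H^0(L_0^{-1})=0$. By (8), the section $a^0_{-1}\otimes s$ of $B\otimes\omega'$ lifts to $F_*\mathcal O\otimes\omega'$. Hence $\xi\cup s=0$ in $H^1(\omega')$.

By Serre duality, $\xi^\perp\subset H^0(\omega'N_0)$ is a hyperplane. For $b\in H^0(\omega L_0)$, the map $Cb:N_0^{-1}\to\omega'$ factors through $F_*L_0^{-1}$, so it kills $\xi$. Thus $\xi^\perp$ contains $\operatorname{im}C$. The latter is also a hyperplane, so the two are equal. Therefore $s\in\operatorname{im}C$, and $\chi_1=0$ by (7).

We have shown that $\ell\mapsto\chi_{-1}$ is injective. Its values are horizontal sections killed by $q_{-1}$, and these form a one-dimensional space. So $I=(f)$ for some $f\in\mathfrak m$.

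**Step 4: $t$ does not divide $f$.** Suppose it does; this includes the case $f=0$. Setting $t=0$ gives a datum over $k((u))$ on the constant pair $(X_0,N_0)$. With respect to bases defined over $k$, some coordinate $c$ of $u\,a_1\otimes a_{-1}$ is a non-zero element of $uk[[u]]$. It is transcendental over $k$. So there is a valuation ring of $\overline{k((u))}$ that contains $k$ but not $c$. This contradicts the last assertion of Lemma 7, applied to the constant admissible pair.

**Step 5: conclusion.** Let $f_1$ be an irreducible factor of $f$. By Step 4, the domain $R/(f_1)$ contains $k[[t]]$. Over its fraction field we have $\psi(A)=0$. Also $a_{\pm1}\ne0$ there, because these sections are non-zero modulo $\mathfrak m$. This is the required datum. ∎

## 8. End of the proof of Theorem 1

**Proposition 9.** *Every admissible pair $(X,N)$ over $k$ carries a datum.*

*Proof.* Let $\mathcal H$ be the variety of pointed, tricanonically embedded curves of genus $g$. It is irreducible by Deligne and Mumford [DM]. Let $\mathcal J'\to\mathcal H$ be the relative Jacobian of the Frobenius twist of the universal curve. Then $\mathcal J'$ is an irreducible quasi-projective variety. A Poincaré bundle defines a pair over $\mathcal J'$ in which every pair over $k$ occurs.

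Choose a smooth connected, possibly affine, curve $S\to\mathcal J'$ with points $s_0$ and $s_1$ giving the pair of Lemma 6 and the pair $(X,N)$ respectively. Apply Lemma 8 to $\widehat{\mathcal O}_{S,s_0}\cong k[[t]]$. We obtain a datum over an algebraically closed field $\Omega\supset k(S)$.

Choose a valuation ring of $\Omega$ dominating $\mathcal O_{S,s_1}$. By Lemma 7, $(X,N)$ carries a datum over an extension field of $k$. Data on $(X,N)$ are the points of a $k$-scheme of finite type, so there is also a datum over $k$. ∎

Let $X$ have $p$-rank at least $g-1$. Lemma 5 gives an admissible $N$ with $N^{p^m}$ trivial for some $m$. Proposition 9 gives a datum on $(X,N)$. Proposition 4 then gives infinitely many stable bundles of the stated rank, all trivialized by $F_X^{m+1}$.

It remains to bound $m$. Take $\mathcal H$ and $\mathcal J'$ over $\overline{\mathbb F}_p$. Let $\mathcal H_m\subset\mathcal H$ be the image of the admissible locus in $\mathcal J'[p^m]$. It is open, because $\mathcal J'[p^m]\to\mathcal H$ is finite and flat. The sets $\mathcal H_m$ increase with $m$ and $\mathcal H$ is noetherian, so they stabilize at some $m=m(g,p)$. By Lemma 5 their union contains every curve of $p$-rank at least $g-1$. So $n=\max(2,m(g,p)+1)$ works for all these curves over every $k$, and by §3 it works for the remaining curves as well. This proves Theorem 1. ∎
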